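\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb CP}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Hirzebruch genera and residues]
{Hirzebruch genera of manifolds with $\Z/p$-action and the
Conner--Floyd equations via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Panov's theorem comparing the Atiyah--Bott and the
cobordism formulae for a Hirzebruch genus of a manifold with $\Z/p$-action.
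A change of variable reduces every genus to the Todd genus, where the
comparison is the residue theorem on the Riemann sphere. The coefficients
of the Conner--Floyd equations in the comparison turn out to be the genera
of complex projective spaces, and the equations themselves follow from the
same calculation.
\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof of the theorem of Panov
\cite[Theorems 5.1 and 7.1]{P} on the calculation modulo~$p$ of a Hirzebruch
genus~$\varphi$ from the weights of the fixed points of a $\Z/p$-action.

There are two formulae for the genus, and both go back to Buchstaber and
Novikov~\cite{BN}. The first comes from the fixed point theorem of Atiyah
and Bott~\cite{AB}. In it a fixed point contributes the trace of an element
of the $p$th cyclotomic field. The second comes from cobordism theory. In it
a fixed point of a $2n$-dimensional manifold contributes the $n$th
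coefficient of a power series built from the formal group law. The lower
coefficients of this series give the Conner--Floyd equations
\cite{N,K,M}. For the Todd genus, the two formulae differ by the sum of these
equations~\cite{BN}. Panov extended the first formula to all genera that are
indices of elliptic complexes associated to the tangent bundle. He showed
that the difference is then a linear combination of the Conner--Floyd
equations with $p$-adic integer coefficients.

The proof in~\cite{P} expands each contribution in powers of a torsion
point~$\theta$ of the formal group and collects the traces of the powers
$\theta^{-k}$ in a series $B(u)$. The required coefficients are those of
$1/h(u)$, where $h(u)=p([u]_p-u)/(B(u)[u]_p)$. This series must be shown to
be $p$-integral; for a general genus only its constant term is checked there.
Explicit coefficients are found for one genus at a time, from the minimal
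polynomial of~$\theta$. The Conner--Floyd equations are quoted from cobordism
theory. We know of no later proof of the general statement.

We need neither the series $B$ and $h$, nor minimal polynomials, nor
cobordism theory. Modulo~$p$, the trace is a residue (Lemma~\ref{main}). In a
suitable coordinate this assertion does not involve the genus, and it
follows by adding the residues of a rational differential with poles at $0$
and at the $p$th roots of unity. Expanding the residue gives the comparison
for each fixed point separately, with the coefficients $\varphi(\CP^i)$
(Theorem~\ref{local}). These depend neither on~$p$ nor on the action. The
same lemma gives the Conner--Floyd equations for~$\varphi$
(Theorem~\ref{global}). The only topological result used is the fixed point
formula, on which \cite{P} also rests.

The tools have a history. Zagier~\cite{Z} used the residue theorem to study
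the cotangent sums which are the traces for the signature. The residue of the
invariant differential divided by the $p$-series, and its relation to the
trace form of a $p$-divisible formal group, appear in the work of Strickland
\cite[\S\,9]{S1}, \cite[\S\,21]{S2}. Lemma~\ref{main} is an elementary
counterpart of this relation in height one. Reducing a Lefschetz number
modulo $1-e^{2\pi i/p}$, as in Lemma~\ref{lef}, is a classical
device~\cite{AB}; see \cite{tD} for the connection between $K$-theoretic
integrality and the results of Conner and Floyd, and \cite{G} for a recent
application. Our contribution is to combine these tools into a proof of
Panov's theorem and to determine its coefficients.

The proof occupies \S\S\,\ref{s:res} and~\ref{s:cf}. In \S\,\ref{s:ex} we
apply it to the $\chi_y$-genus, the $\hat A$-genus and the elliptic genus,
and in \S\,\ref{s:sub} to fixed submanifolds with trivial normal bundle.

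\section{Preliminaries on Hirzebruch genera}

Let $p$ be a prime, $\zeta=e^{2\pi i/p}$, and $\Lambda=\Z_p$. For genera
depending on a parameter we also allow $\Lambda=\Z_p[[q]]$. We write
$a\simeq b$ if $a-b\in p\Lambda$, and $\langle\,\cdot\,\rangle_m$ for the
coefficient of~$u^m$.

A series $f(t)=t+\cdots$ over $\Lambda[1/p]$ defines the genus
$\varphi(M)=\bigl(\prod_i t_i/f(t_i)\bigr)[M]$ of a stably complex manifold
with Chern roots~$t_i$. Put $u=f(t)$, $t=g(u)$ and $[u]_m=f(mt)$. Since
formal residues do not depend on the coordinate, we have Mishchenko's formula
\begin{equation}\label{mish}
\varphi(\CP^m)=\Res_{t=0}\frac{dt}{f(t)^{m+1}}=\langle g'(u)\rangle_m .
\end{equation}

Introduce the variables $z=e^{-t}$ and $s=1-z$, and write
\[
f(t)=\frac{1-z}{P(z)} .
\]
Here $P$ is a power series in~$s$ with constant term $P(1)=1$.

\begin{definition}
The genus $\varphi$ is \emph{of index type} if $P\in\Lambda[[s]]$.
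\end{definition}

\begin{remark}
The genera of \cite[Theorems 5.1 and 7.1]{P} are of index type. The
hypothesis there is that $\varphi$ is the index of an elliptic complex
$\{E_i\}$ associated to the tangent bundle. As used in
\cite[formula (23)]{P}, this means that the integrand in the index formula
is $\prod t_j/f(t_j)$, that is,
\[
\sum_i(-1)^i\ch E_i=\prod_{j=1}^n(1-z_j^{-1})P(z_j),\qquad z_j=e^{-t_j}.
\]
The left-hand side is an integral Laurent polynomial in the $z_j$ (or in the
$z_j^{1/2}$ if a spin structure is used, in which case $p$ is taken odd). So
it is a series over $\Z_p$ in the variables $s_j=1-z_j$. Cancelling the
factors $1-z_j^{-1}=-s_j/(1-s_j)$ and putting $s_2=\dots=s_n=0$, we get
$P\in\Z_p[[s]]$.
\end{remark}

From now on $\varphi$ is of index type. Then $u=s/P=s+\cdots$ has
coefficients in~$\Lambda$, so $\Lambda[[u]]=\Lambda[[s]]$, and
\begin{equation}\label{coord}
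[u]_m=\frac{1-z^m}{P(z^m)}=mu+\cdots\in\Lambda[[u]],\qquad
g'(u)\,du=-\frac{dz}{z}=\frac{ds}{1-s}.
\end{equation}
In particular, $g'(u)$ is a unit of $\Lambda[[u]]$, and so is $[u]_m/u$ when
$p\nmid m$. By~\eqref{mish}, all $\varphi(\CP^m)$ lie in~$\Lambda$.

Since $(1-\zeta)^{p-1}$ is $p$ times a unit, the substitution $z=\zeta$ is
defined on the ring of Laurent series $\Lambda((u))=\Lambda((s))$. It is a
homomorphism $R\mapsto R(\zeta)$ to $\Lambda[\zeta][1/p]$, and it takes
$s\Lambda[[s]]$ into $(1-\zeta)\Lambda[\zeta]$. The images of $u$ and $[u]_m$
are the elements denoted in~\cite{P} by $\theta=f(-2\pi i/p)$ and
$[\theta]_m$. The trace $\Tr$ is the sum over the conjugations
$\zeta\mapsto\zeta^l$, $0<l<p$. As $\Tr\zeta^k\simeq-1$ for every~$k$, we have
\begin{equation}\label{tr}
-\Tr a\simeq c\qquad\text{if $c\in\Lambda$ and
$a\in c+(1-\zeta)\Lambda[\zeta]$.}
\end{equation}

\begin{definition}
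Let $x=(x_1,\dots,x_n)$ be a set of \emph{weights}, that is, of integers
prime to~$p$. Put $R_x=\prod_k1/[u]_{x_k}\in u^{-n}\Lambda[[u]]$. The
\emph{Atiyah--Bott function} and the \emph{Conner--Floyd coefficients} of $x$
are
\[
AB(x)=-\Tr R_x(\zeta)=-\Tr\prod_{k=1}^n\frac1{[\theta]_{x_k}},\qquad
C_m(x)=\biggl\langle\frac{pu}{[u]_p}\prod_{k=1}^n\frac u{[u]_{x_k}}
\biggr\rangle_m .
\]
\end{definition}

\section{Calculation of the trace by means of residues}\label{s:res}

\begin{lemma}\label{main}
For every $R\in\Lambda((u))$,
\[
-\Tr R(\zeta)\simeq\Res_{u=0}\frac{pR\,g'(u)\,du}{[u]_p}.
\]
\end{lemma}

\begin{proof}
Since $P(1)=1$, the difference
\[
\frac1{[u]_p}-\frac1{1-z^p}=\frac{P(z^p)-1}{1-z^p}
\]
lies in $\Lambda[[s]]$. Replacing $[u]_p$ by $1-z^p$ therefore changes the
residue by an element of~$p\Lambda$. By~\eqref{coord}, it remains to prove
that
\[
\Tr R(\zeta)\simeq\Res_{z=1}\omega,\qquad\text{where }\
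\omega=\frac{pR\,dz}{z(1-z^p)} .
\]
Both sides are $\Lambda$-linear in~$R$. If $R\in s\Lambda[[s]]$, then
$\Tr R(\zeta)\simeq0$ by~\eqref{tr}, and $\omega$ has no pole at $z=1$. So we
may take $R=(1-z)^{-k}$ with $k\ge0$. Now $\omega$ is a rational differential,
regular at infinity. Its poles other than $1$ are the point $0$, with
residue~$p$, and the points $\zeta^l$, $0<l<p$, with residues $-R(\zeta^l)$.
The sum of all residues is zero, so $\Tr R(\zeta)=p+\Res_{z=1}\omega$.
\end{proof}

\begin{theorem}\label{local}
For every genus of index type and every set of weights $x=(x_1,\dots,x_n)$,
\[
AB(x)\simeq\sum_{m=0}^n\varphi(\CP^{n-m})\,C_m(x).
\]
\end{theorem}

\begin{proof}
Take $R=R_x$ in Lemma~\ref{main}. The residue is the coefficient of $u^n$ in
$g'(u)\sum_mC_m(x)u^m$. Now apply~\eqref{mish}.
\end{proof}

\section{The formulae for the genus and the Conner--Floyd equations}
\label{s:cf}

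Let $M^{2n}$ be a closed stably complex manifold, so that
$\tau=TM\oplus\mathbb R^{2d}$ is a complex bundle for some~$d$. Let $T$ be a
diffeomorphism of $M$ with $T^p=1$ such that $dT\oplus\mathrm{id}$ is complex
linear, and suppose that $T$ has finitely many fixed points~$\mathcal P_j$.
The tangent space at $\mathcal P_j$ is a complex subspace of the fibre
of~$\tau$. Write the eigenvalues of $dT$ on it as $\zeta^{x_k^{(j)}}$,
$k=1,\dots,n$. Put $\epsilon_j=1$ if its complex orientation agrees with the
orientation of~$M$, and $\epsilon_j=-1$ otherwise. For a holomorphic map of a
complex manifold, as in \cite[Theorem 5.1]{P}, all $\epsilon_j$ equal~$1$.

We use the fixed point formula \cite[\S\,4]{AB}, \cite[\S\,3]{AS} in the
following form. Let $E$ be an equivariant complex vector bundle over~$M$. The
index of the $\mathrm{Spin}^c$ Dirac operator twisted by $E$ (in the
holomorphic case, of the Dolbeault complex) is a virtual representation $V$
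of $\Z/p$, and
\begin{equation}\label{fpf}
\dim V=(\ch E\cdot\td\tau)[M],\qquad
\tr(T^{-1}|V)=\sum_j\epsilon_j\,
\frac{\tr(T^{-1}|E_{\mathcal P_j})}{\prod_k\bigl(1-\zeta^{x_k^{(j)}}\bigr)} .
\end{equation}
Put
\[
S=\sum_j\epsilon_jR_{x^{(j)}}
=\sum_j\epsilon_j\prod_{k=1}^n
\frac{P\bigl(z^{x_k^{(j)}}\bigr)}{1-z^{x_k^{(j)}}},\qquad
K_m=\sum_j\epsilon_jC_m(x^{(j)})
=\Bigl\langle\frac{pu}{[u]_p}\,u^nS\Bigr\rangle_m .
\]

\begin{lemma}\label{lef}
We have $\varphi(M)\in\Lambda$ and
$S(\zeta)\in\varphi(M)+(1-\zeta)\Lambda[\zeta]$.
\end{lemma}

\begin{proof}
Adding an element of $s^{n+1}\Lambda[[s]]$ to $P$ leaves $\varphi(M)$
unchanged and changes $S$ by an element of $s\Lambda[[s]]$. So we may assume
that $P$ is a polynomial. Express $\prod_{i=1}^{n+d}P(z_i)$ through the
elementary symmetric functions and replace these by the exterior powers
of~$\tau^*$. This gives a $\Lambda$-linear combination $E$ of equivariant
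bundles with
\[
\ch E\cdot\td\tau=\prod_i\frac{t_i}{f(t_i)},\qquad
\tr(T^{-1}|E_{\mathcal P_j})=\prod_kP\bigl(\zeta^{x_k^{(j)}}\bigr).
\]
By~\eqref{fpf}, its index $V$ has dimension $\varphi(M)$, and
$\tr(T^{-1}|V)=S(\zeta)$. It remains to note that all eigenvalues of $T^{-1}$
are congruent to $1$ modulo $1-\zeta$.
\end{proof}

We can now prove Theorems 5.1 and 7.1 of~\cite{P}, together with the
Conner--Floyd equations for~$\varphi$.

\begin{theorem}\label{global}
For every genus $\varphi$ of index type,
\begin{align}
\varphi(M)&\simeq\sum_j\epsilon_jAB(x^{(j)}),\label{ab}\\
K_m&\simeq0\qquad(m=0,\dots,n-1).\label{cf}
\end{align}
Subtracting from \eqref{ab} the Conner--Floyd equations \eqref{cf} with the
coefficients $\varphi(\CP^{n-m})\in\Lambda$ gives the formula
\begin{equation}\label{cob}
\varphi(M)\simeq K_n=\sum_j\epsilon_j\biggl\langle\frac{pu}{[u]_p}
\prod_{k=1}^n\frac u{[u]_{x_k^{(j)}}}\biggr\rangle_n .
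\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{ab} follows from Lemma~\ref{lef} and~\eqref{tr}. For $m<n$
put $R=u^{n-m}S/g'(u)$. Then $R(\zeta)\in(1-\zeta)\Lambda[\zeta]$ by
Lemma~\ref{lef}, so Lemma~\ref{main} and~\eqref{tr} give
\[
K_m=\Res_{u=0}\frac{pu^{n-m}S\,du}{[u]_p}\simeq-\Tr R(\zeta)\simeq0 .
\]
Finally, summing Theorem~\ref{local} over the fixed points, we get
\[
\sum_j\epsilon_jAB(x^{(j)})-\sum_{m=0}^{n-1}\varphi(\CP^{n-m})K_m
\simeq K_n .\qedhere
\]
\end{proof}

\section{Calculations for particular genera}\label{s:ex}

\begin{remark}
For the $\chi_y$-genus, \cite{P} uses an unnormalized series
$\hat f=(1-z)/\hat P$. Suppose that $\hat P\in\Lambda[[s]]$ and that
$c=\hat P(1)$ is a unit. Take the genus of the series $\hat f(ct)$, and form
$AB$ and $C_m$ from~$\hat f$. The genus of a $2n$-manifold, $AB$ and $C_m$
are then respectively $c^n$, $c^n$ and $c^m$ times the same quantities for
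the normalized series $f=c\hat f$, which is of index type. So Theorems
\ref{local} and~\ref{global} hold for $\hat f$ as well.
\end{remark}

\begin{example}
For the $\chi_y$-genus, $\hat P=1+yz$ and
$\chi_y(\CP^i)=1-y+\dots+(-y)^i$. Take $\Lambda=\Z_p[[y]]$, so that $1+y$ is
a unit. Theorem~\ref{local} reads
\[
-\Tr\prod_{k=1}^n\frac{1+y\zeta^{x_k}}{1-\zeta^{x_k}}\simeq
\sum_{m=0}^n\bigl(1-y+\dots+(-y)^{n-m}\bigr)C_m(x),
\]
which is the second formula in \cite[(30)]{P}. The series $\hat f((1+y)t)$
has coefficients in $\Q[y]$, so all terms here and in Theorem~\ref{global}
are polynomials in~$y$. Hence we may substitute any $y\in\Z_p$, including
$y\equiv-1\pmod p$. The values $0$, $1$ and $-1$ give the Todd genus, the
signature and the Euler number.
\end{example}

\begin{example}
For the $\hat A$-genus and odd~$p$ we have $P=(1-s)^{1/2}\in\Z_p[[s]]$ and
$P(\zeta)=\zeta^{(p+1)/2}$. (The element $\theta$ of \cite[\S\,6.1]{P} is
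conjugate to ours, so the traces agree.) The coefficients in
Theorem~\ref{local} are those of $g'(u)=(1+u^2/4)^{-1/2}$. Unlike the
coefficients in \cite[Example 7.3]{P}, they are the same for all~$p$.
For instance, let $p=3$ and $x=(1,1)$. Then $[u]_3=3u+u^3$ and $\theta^2=-3$.
The two sides in Theorem~\ref{local} are $\frac23$ and $-\frac18-\frac13$, and
their difference is $\frac98\in3\Z_3$.
\end{example}

\begin{example}
For the elliptic genus, $(f')^2=1-2\delta f^2+\varepsilon f^4$. Let $p$ be
odd and $\Lambda=\Z_p[[q]]$. The product expansion of $f$ (see~\cite{HBJ})
gives
\[
P=\frac{1+z}2\prod_{k\ge1}
\frac{(1+q^kz)(1+q^kz^{-1})(1-q^k)^2}{(1-q^kz)(1-q^kz^{-1})(1+q^k)^2}
\in\Lambda[[s]],
\]
with $\delta=\frac14+6q+\cdots$ and $\varepsilon=\frac1{16}-q+\cdots$
in~$\Lambda$. So both theorems apply, and \eqref{ab} is
\cite[formula (41)]{P}. The traces are series in~$q$ and need not be
polynomials in $\delta,\varepsilon$; accordingly we read
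\cite[Theorem 8.4]{P} as a congruence of $q$-series.

The terms of \eqref{cf} and \eqref{cob} are weighted homogeneous polynomials
in $\delta,\varepsilon$ over~$\Q$. Write such a polynomial as
$\sum_ba_b\,\delta^{r-2b}(\delta^2-\varepsilon)^b$. Since
$\delta^2-\varepsilon=4q+\cdots$, the $b$th monomial is $q^b$ times a unit
of~$\Lambda$. If the sum lies in $p\Lambda$, induction on~$b$ gives
$a_b\in p\Z_p$ for all~$b$. Thus \eqref{cf} and \eqref{cob} hold modulo
$p\Z_p[\delta,\varepsilon]$, which gives \cite[formula (43)]{P}.
\end{example}

\section{Fixed submanifolds with trivial normal bundle}\label{s:sub}

Now let the fixed set of $T$ have components $M_\nu$ of arbitrary dimension.
As in \cite[\S\,9]{P}, suppose that the eigenbundles of $T$ in the normal
bundle of each $M_\nu$ are trivial. Denote their weights by~$x^{(\nu)}$.
Each $M_\nu$ is stably complex, and is oriented by the orientation of $M$ and
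the complex orientation of the normal bundle. Put
\[
S=\sum_\nu\varphi(M_\nu)R_{x^{(\nu)}},\qquad
K_m=\Bigl\langle\frac{pu}{[u]_p}\,u^nS\Bigr\rangle_m .
\]

\begin{theorem}
For every genus $\varphi$ of index type,
\[
\varphi(M)\simeq\sum_\nu\varphi(M_\nu)AB(x^{(\nu)})
\simeq\sum_{m=0}^n\varphi(\CP^{n-m})K_m .
\]
Moreover, $K_m\simeq0$ for $m<n$, and $K_n\simeq\varphi(M)$.
\end{theorem}

The first congruence is \cite[Theorem 9.1]{P}.

\begin{proof}
Let $E_\lambda$ be the eigenbundles of $T^{-1}$ in $E|_{M_\nu}$. Since the
normal eigenbundles are trivial, the contribution of $M_\nu$ to the fixed
point formula \cite[\S\,3]{AS} is
\[
\frac{\sum_\lambda\lambda\,(\ch E_\lambda\cdot\td M_\nu)[M_\nu]}
{\prod_k\bigl(1-\zeta^{x_k^{(\nu)}}\bigr)} .
\]
For the combination $E$ used in Lemma~\ref{lef}, this equals
$\varphi(M_\nu)R_{x^{(\nu)}}(\zeta)$. Also $\varphi(M_\nu)\in\Lambda$, by the
first formula in~\eqref{fpf} applied to~$M_\nu$. Hence
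$S\in u^{-n}\Lambda[[u]]$, and Lemma~\ref{lef} holds for this~$S$ with the
same proof. Together with \eqref{tr} it gives the first congruence.
Lemma~\ref{main} with $R=S$ gives the second. The rest follows as in
Theorem~\ref{global}.
\end{proof}

\end{document}
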